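# COMPOSITENESS CONDITION IN THE NAMBU–JONA-LASINIO MODEL TO ALL ORDERS IN ε

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the compositeness condition, the Yukawa and quartic couplings of the Nambu–Jona-Lasinio model are calculable. We define both by observables of the broken vacuum and obtain them at next-to-leading order in $1/N$, exactly in $\epsilon=(4-d)/2$, for all $2<d<4$. The known corrections $1/N$ and $10/N$ are the limits of our formulae at $\epsilon\to0$, and the terms linear in $\epsilon$ agree with the two-loop renormalization group. At $\epsilon=1/2$ the corrections fall to $0.30/N$ and $2.95/N$. The Yukawa coupling is also obtained for the chiral groups $O(3)$ and $SU(2)\times SU(2)$.

## 1 Introduction

The Nambu–Jona-Lasinio (NJL) model [1] is a Yukawa model whose boson has neither a bare kinetic term nor a bare self-interaction. This is the compositeness condition $Z_\phi=Z_\lambda=0$ [2,3]. Akama [4] solved it for $N$ fermion species at next-to-leading order in $1/N$ and found

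$$g_{\rm r}^2=\frac{16\pi^2\epsilon}{N}\Big(1-\frac1N\Big),\qquad \lambda_{\rm r}=\frac{16\pi^2\epsilon}{N}\Big(1-\frac{10}N\Big).\tag{1}$$

Here $\epsilon$ plays the part of the cutoff, and only its leading power is kept.

The condition places the Yukawa model at its infrared fixed point [5,6]. The minimally subtracted couplings therefore follow from the beta functions, which are known to four loops for every $N$ [7]. For one real boson, they are known to all loops at order $1/N$ [8]. Beyond the leading power of $\epsilon$, however, these couplings depend on the scheme. Turning them into relations among observables requires the finite parts of massive diagrams, and all loop orders enter at order $1/N$.

Less is known about the observables. For $2<d<4$ the $1/N$ expansion is renormalizable, and the corrections to the gap equation and the critical exponents have been calculated [5,9,10]. The decay constant is known in general $d$ at lowest order [11]. Its meson-loop correction has been evaluated numerically in four dimensions, where it depends on an additional meson cutoff [12].

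In this paper we calculate both physical couplings at next-to-leading order without expanding in $\epsilon$. The result is Eqs. (25)–(27), which to our knowledge is new. It is read off from the energy of a twisted condensate, an idea that we take from the theory of superfluids [13]. The pairing form of the Dirac operator used below appears, for this model, in Ref. [14].

## 2 Compositeness Condition in the NJL model

In Euclidean space, the model with $U(1)\times U(1)$ chiral symmetry is

$${\cal L}=\bar\psi(\gamma_\mu\partial_\mu+\sigma+i\gamma_5\pi)\psi+\frac{nt}{2}|\phi|^2,\qquad \phi=\sigma-i\pi,\quad n=4N,\tag{2}$$

where $2/(nt)$ is the four-fermion coupling. Up to a rescaling of the fields, this is the Yukawa Lagrangian with $Z_\phi=Z_\lambda=0$. We thus impose the compositeness condition by calculating directly with (2).

Fermion loops are evaluated in $d=4-2\epsilon$ dimensions with anticommuting $\gamma_5$. The Fourier modes of $\phi$ are cut off at $\Lambda_\phi$, which preserves the chiral symmetry. We let $\Lambda_\phi\to\infty$ at fixed $0<\epsilon<1$, and drop terms that vanish in this limit. We write

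$$\delta=d-2,\qquad D=d-1,\qquad \int_p=\int\frac{d^dp}{(2\pi)^d},\qquad I(m)=\frac{\Gamma(\epsilon)\,m^{-2\epsilon}}{(4\pi)^{d/2}} .$$

Let the symmetry be spontaneously broken, and let $m_f$ be the fermion pole mass. Let $\Omega(q)$ be the free energy density when the condensate is proportional to $e^{iqx_0}$. We define the physical constants $v$, $\lambda$ and $g$ by

$$\Omega(q)=\Omega(0)+v^2q^2-\frac{q^4}{4\lambda}+\cdots,\qquad m_f=gv .\tag{3}$$

At tree level in the Yukawa model they are $\langle\phi_{\rm r}\rangle$, $\lambda_{\rm r}$ and $g_{\rm r}$, as one sees by minimizing $q^2|\phi_{\rm r}|^2+\lambda_{\rm r}(|\phi_{\rm r}|^2-v^2)^2$. In general, $v$ fixes the decay constant of the Nambu–Goldstone boson and $\lambda$ fixes its low-energy scattering. No subtraction scheme is involved.

### 2.1 Lowest order in 1/N

Multiply the Dirac operator by $\gamma_0$ and remove the phase of the condensate by a chiral rotation. The operator becomes

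$$ik_0+\xi\tau_3+\sigma\tau_1+\pi\tau_2,\qquad \xi=\boldsymbol\alpha\cdot{\bf k}-\nu,\qquad q=2i\nu .\tag{4}$$

Here $(\tau_1,\tau_2,\tau_3)=(\gamma_0,i\gamma_0\gamma_5,\gamma_5)$ obey the Pauli algebra. The $D$ matrices $\alpha_j=i\gamma_0\gamma_j\gamma_5$ commute with them and obey the Clifford algebra. We normalize ${\rm tr}\,1=1$.

For $\sigma^2=y$ and $\pi=0$, put $G=(k_0^2+\xi^2+y)^{-1}$. The proper-time representation gives

$$\frac{\Omega_0}{n}=\frac{ty}2+\frac12\int_0^\infty\frac{ds}{s}\frac{e^{-sy}F}{(4\pi s)^{d/2}},$$

$$F=\big\langle{\rm tr}\,e^{2s\nu\boldsymbol\alpha\cdot{\bf l}-s\nu^2}\big\rangle_l=1+\delta s\nu^2-\frac{\delta\epsilon}{3}s^2\nu^4+\cdots,\tag{5}$$

where each component of $l$ is Gaussian with variance $1/(2s)$.

We take the lowest-order fermion mass as the unit and write $I=I(1)$. The gap equation $t=\int_k{\rm tr}\,G$ then gives $t=-2I/\delta$ and

$$y=1+\delta\nu^2-\frac{\epsilon D\delta}{3}\nu^4+\cdots,\qquad \frac{\Omega_0}{n}={\rm const}-I\nu^2-\frac{D\delta}{6}I\nu^4+\cdots .\tag{6}$$

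Since (3) reads $\Omega={\rm const}-4v^2\nu^2-4\nu^4/\lambda$, we have

$$v^2=NI,\qquad \frac1\lambda=\frac{D\delta}{6}NI .\tag{7}$$

### 2.2 Next-to-leading order in 1/N

Because $\Omega_0$ is stationary in $y$, the correction to $\Omega$ is the boson determinant evaluated at the saddle point (6). We calculate in turn this determinant, a surface term due to the cutoff, and the pole mass.

We use the variables $z=p^2$, $w=z+4$, $\eta=4/w$ and $u=x(1-x)$, and define

$$B(z)=I\int_0^1dx\,(1+uz)^{-\epsilon},\qquad r=\frac IB,\qquad B_j=\frac1B\frac{d^jB}{dz^j}.$$

Integrating $\partial_x[(1-2x)(1+uz)^{-\epsilon}]$ over $x$ gives $zwB'+(2+\epsilon z)B=2I$. This equation and its first two derivatives read

$$\begin{aligned}
B_1&=(r-1)\frac{\eta}{2z}-\frac{\epsilon}{w},\\
zB_2&=-\tfrac12\{8-d-(5-d)\eta\}B_1-\frac{\epsilon}{w},\\
zB_3&=-\tfrac12\{12-d-(7-d)\eta\}B_2-\frac{6-d}{w}B_1 .
\end{aligned}\tag{8}$$

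**The determinant.** It equals $\Gamma_\sigma\Gamma_\pi+M^2$, where

$$\Gamma_{\sigma,\pi}=nt-n\int_k{\rm tr}\,G(k_0k_0'+\xi\xi'\mp y)G',\qquad M=n\int_k{\rm tr}\,G(k_0\xi'-k_0'\xi)G',$$

and the primes refer to $k'=k-p$. The gap equation turns $\Gamma_\pi$ into

$$\frac n2\int_k{\rm tr}\,\{p_0^2GG'+(\xi-\xi')G(\xi-\xi')G'\}.\tag{9}$$

Write $G=G_0+G_1\boldsymbol\alpha\cdot{\bf k}$ and $P=|{\bf p}|$, and let ${\bf k}_T$ be the part of ${\bf k}$ orthogonal to ${\bf p}$. Then

$$\Gamma_\pi=\frac n2(zJ-2P^2L),\qquad\Gamma_\sigma=\Gamma_\pi+2nyJ,$$

$$J=\int_k{\rm tr}\,GG',\qquad L=\int_kG_1G_1'\,{\bf k}_T^2 .\tag{10}$$

Assign the proper times $sx$ and $s(1-x)$ to the two lines, and shift $k=l+(1-x)p$. The matrices then occur only in $e^{\boldsymbol\alpha\cdot{\bf e}}$ and $e^{\boldsymbol\alpha\cdot{\bf e}'}$, where

$${\bf e}=2\nu s(x{\bf l}+u{\bf p}),\qquad {\bf e}'=2\nu s((1-x){\bf l}-u{\bf p}).$$

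Through fourth order,

$${\rm tr}\,e^{\boldsymbol\alpha\cdot{\bf e}}e^{\boldsymbol\alpha\cdot{\bf e}'}=\cosh|{\bf e}+{\bf e}'|+\tfrac16\{{\bf e}^2{\bf e}'^2-({\bf e}\cdot{\bf e}')^2\}.$$

Including the factor $e^{-s\nu^2}$, the Gaussian average needed for $J$ is therefore $F+\frac43\delta\nu^4s^3u^2P^2$. The one for $M/n$ follows by applying $(p_0/2s)\partial_\nu$ at fixed $y$, because the $l_0$ average of $k_0\xi'-k_0'\xi$ is $p_0\{x\xi+(1-x)\xi'\}$. For $L$ we average $4\nu^2s^2u\,{\bf l}_T^2\{1+({\bf e}^2+{\bf e}'^2)/6\}e^{-s\nu^2}$.

Introduce the notation

$$[\![X]\!]=\int_0^1dx\int_0^\infty \frac{s\,ds}{(4\pi s)^{d/2}}\,e^{-s(1+uz)}X .$$

Inserting $y$ from (6), we obtain through order $\nu^4$

$$\begin{aligned}
J&=\big[\!\big[1+\tfrac13\delta\nu^4\{D(\epsilon s-s^2)+4s^3u^2P^2\}\big]\!\big],\\
L&=2\delta\nu^2\big[\!\big[su-\tfrac23\nu^2\{\delta s^2u+(d+1)s^2u^2-2s^3u^3P^2\}\big]\!\big],\\
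M&=n\delta\nu p_0\big[\!\big[1-\tfrac23\nu^2\{Ds-4s^2u^2P^2\}\big]\!\big].
\end{aligned}\tag{11}$$

All these moments reduce to derivatives of $B=[\![1]\!]$. A factor $su$ acts as $-\partial_z$, and scaling gives $[\![s^{i+1}u^k]\!]=(\epsilon+i+z\partial_z)[\![s^iu^k]\!]$. Hence

$$J=B(1+j\nu^4),\qquad -2L=B(4\delta B_1\nu^2+\ell\nu^4),\qquad M=n\delta\nu p_0B(1+\mu\nu^2),$$

where, using (8) in the first line,

$$\begin{aligned}
j&=\tfrac23D\delta(3B_1+2zB_2)+\tfrac43\delta P^2\{(2+\epsilon)B_2+zB_3\},\\
\ell&=-\tfrac83\delta\{\delta(1+\epsilon)B_1+(\delta z-d-1)B_2-2P^2B_3\},\\
\mu&=-\tfrac23D(\epsilon+zB_1)+\tfrac83P^2B_2 .
\end{aligned}\tag{12}$$

Put $c^2=p_0^2/z$ and $S=1-c^2$. Then

$$\ln(\Gamma_\sigma\Gamma_\pi+M^2)=\ln\frac{n^2zwB^2}{4}+E_2\nu^2+\big(2j+E_4-\tfrac12E_2^2\big)\nu^4,\tag{13}$$

$$E_2=4\delta\Big\{S(2-\eta)B_1+\frac{1+\delta c^2}{w}\Big\},$$

$$E_4=S(2-\eta)\ell+\frac1w\Big\{16\delta^2SB_1(1+zSB_1)+8\delta^2c^2\mu-\tfrac43\epsilon D\delta\Big\}.$$

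These coefficients stay bounded as $p\to0$, so the massless boson causes no infrared problem. Averaging over directions with $\langle c^2\rangle=1/d$ and $\langle c^4\rangle=3/\{d(d+2)\}$, we find that the modes $|p|<\Lambda_\phi$ contribute

$$\Omega_1={\rm const}+\frac{4D\delta}{d}\nu^2\int_p\frac{1+(z+2)B_1}{w}+\frac{4D\delta}{3d(d+2)}\nu^4\int_pW,\tag{14}$$

where

$$\begin{aligned}
W={}&\{(d+2)z+2(d+1)(2-\eta)\}\,zB_3\\
&+\big\{\tfrac12(d+2)(d+8)z-(d+2)(2-\eta)(\delta z-d-1)+8\delta(1-\eta)\big\}B_2\\
&+\Big\{(d+2)\Big(\frac{3d}2-\delta(1+\epsilon)(2-\eta)+\delta\,\frac{6-2z}{w}\Big)-3\delta d\,\eta(2-\eta)\Big\}B_1\\
&-3\delta(d+1)\Big(1+\frac{z^2}{w^2}\Big)B_1^2-\frac{\epsilon(d+2)(5d-8)}{2w}-\frac{6\delta(3d-2)}{w^2}.
\end{aligned}\tag{15}$$

We remove the quadratic term by using $B_1^2=B_2-B_1'$ and integrating by parts:

$$\int_pfB_1^2=\int_p\Big\{fB_2+\Big(f'+\frac{\delta}{2z}f\Big)B_1\Big\},\qquad f=1+\frac{z^2}{w^2}.$$

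The boundary term is proportional to $z^{\delta/2}fB_1$, which vanishes at both ends for $2<d<4$. After $B_3$ is eliminated by (8), the coefficient of $B_2$ is

$$-\delta(d+2)z+4(2d-3)+4(4-d)\eta-(d+1)(2d+1)\eta^2 .$$

Eliminating $B_2$ and $B_1$ in the same way, and using $\eta/z=1/z-\eta/4$, we arrive at

$$\int_pW=\int_p\Big\{(r-1)\frac{\eta U}{2z}-\frac{\epsilon\eta V}{4}-\frac38\delta(3d-2)\eta^2\Big\}.\tag{16}$$

Here $U=U_-/z+\sum_{i=0}^3U_i\eta^i$ and $V=V_-/z+\sum_{i=0}^3V_i\eta^i$, with the following coefficients.

| $i$ | $U_i$ | $V_i$ |
|---|---|---|
| $-$ | $-\frac32(d+1)(d^2-6d+7)$ | $-\frac12(d+1)(d-3)(3d-5)$ |
| 0 | $-\epsilon D(d+2)$ | $\frac12\delta\,d(d+2)$ |
| 1 | $-\frac18(3d^3+5d^2-15d-13)$ | $-\frac18(3d^3+d^2-29d+17)$ |
| 2 | $\frac18(3d^3-11d^2+11d-23)$ | $\frac18(3d^3-7d^2+17d-21)$ |
| 3 | $\frac18(d^2-1)(19-2d)$ | $\frac18(d^2-1)(19-2d)$ |

**The surface term.** The cutoff must not depend on the twist. It acts on the momentum $Q=(p_0+q,{\bf p})$ of the original field $\phi$, whereas (14) restricts $p$. The difference between the two leaves a finite term.

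The diagonal kernel of $\phi$ is $\Gamma(p)=\frac12(\Gamma_\sigma+\Gamma_\pi)+iM$, and the determinant is $\Gamma(p)\Gamma(-p)-(nyJ)^2$. The two integration regions differ by a volume $O(\Lambda_\phi^{d-1})$. In this volume the last term is of relative order $\Lambda_\phi^{-4}$ and can be dropped. We must therefore add

$$\Omega_s=\int_{|Q|<\Lambda_\phi}\ln\Gamma-\int_{|p|<\Lambda_\phi}\ln\Gamma .$$

At large momentum,

$$\frac2n\Gamma=B_\infty Q^\delta\Big\{1+{\rm const}\,\frac{y}{Q^2}+O(Q^{-3})\Big\}+2t+\frac{4i\,\partial_\nu\Omega_0}{n}\frac{Q_0}{Q^2}+O(Q^{-2}),\tag{17}$$

where $B_\infty=I\,\Gamma(1-\epsilon)^2/\Gamma(2-2\epsilon)$. The first term comes from the region where both fermions are hard. It is an expansion about the massless loop, which depends only on the original momentum $Q$. The remaining terms come from the two regions where one fermion is soft. Together these give

$$J\simeq\frac2z\int_k{\rm tr}\,G=\frac{2t}z,\qquad M\simeq\frac{2np_0}{z}\int_k{\rm tr}\,\xi G=\frac{2p_0}{z}\partial_\nu\Omega_0,\qquad L=O(z^{-2}).$$

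Let $\omega$ be the area of the unit sphere divided by $(2\pi)^d$. By Gauss's theorem, an isotropic term $f(Q)$ in $\ln\Gamma$ contributes $-q^2\omega\Lambda_\phi^{d-1}f'(\Lambda_\phi)/(2d)$ to $\Omega_s$. A term $Q_0/Q^d$ contributes $-q\omega/d$. Only $f=\ln(B_\infty Q^\delta+2t)$ and the $Q_0$ term of (17) survive as $\Lambda_\phi\to\infty$. With

$$T=\int_p\frac1z=\frac{\omega\Lambda_\phi^\delta}{\delta},\qquad \kappa=\frac{\omega}{d\,B_\infty}=\frac{\Gamma(2-2\epsilon)}{\Gamma(3-\epsilon)\Gamma(\epsilon)\Gamma(1-\epsilon)^2},\tag{18}$$

they give

$$\Omega_s=\frac{2\delta^2}{d}T\nu^2+8\kappa\Big(I\nu^2+\frac{\nu\,\partial_\nu\Omega_0}{n}\Big).\tag{19}$$

From (6), (14) and (19), the corrections to (7) are

$$\begin{aligned}
\Delta v^2&=2\kappa I-\frac{\delta^2}{2d}T-\frac{D\delta}{d}\int_p\frac{1+(z+2)B_1}{w},\\
\Delta\frac1\lambda&=\frac{D\delta}6\Big\{8\kappa I-\frac{2}{d(d+2)}\int_pW\Big\}.
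\end{aligned}\tag{20}$$

**The pole mass.** At $\nu=0$ we have $\Gamma_\sigma=nwB/2$ and $\Gamma_\pi=nzB/2$. Boson exchange adds to $i\gamma\cdot k+1$ the self-energy

$$-\int_p\frac{1}{(k+p)^2+1}\Big\{\frac{1-i\gamma\cdot(k+p)}{\Gamma_\sigma}-\frac{1+i\gamma\cdot(k+p)}{\Gamma_\pi}\Big\}.$$

On the mass shell $k^2=-1$, the angular average of the first factor is

$$h(z)=\Big\langle\frac1{z+4c^2}\Big\rangle=\frac1z\,{}_2F_1\Big(1,\frac12;\frac d2;-\frac4z\Big).\tag{21}$$

The mass shift due to exchange is then

$$-\int_p\Big\{\frac{wh-1}{2\Gamma_\sigma}+\frac{zh-1}{2\Gamma_\pi}\Big\}=-\frac1{nI}\int_pr\Big(2h-\frac1w-\frac1z\Big).$$

The condensate shifts as well. Away from the saddle point, both kernels in (10) contain the further term $n(t-\int_k{\rm tr}\,G)$, whose $y$ derivative is $nI$. Using $\partial_y\ln J=-\epsilon-zB_1$ and (8), we find

$$\partial_y\Omega_1=\int_p\Big(\frac rz-\frac rw+\frac{2\delta}{w}\Big).$$

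Since $\partial_y^2\Omega_0=nI/2$, this changes $\sqrt y$ by $-\partial_y\Omega_1/(nI)$. The total shift is

$$\Delta m=m_f-1=-\frac{1}{2NI}\int_p\Big\{r\Big(h-\frac1w\Big)+\frac\delta w\Big\}.\tag{22}$$

**The solution.** We now express (7) and (20) in terms of $m_f$. At lowest order $v^2\propto m_f^{\delta}$ and $1/\lambda\propto m_f^{-2\epsilon}$. Their relative corrections at fixed $m_f$ are therefore $a/N$ and $b/N$, with

$$aI=\Delta v^2-\delta\,NI\,\Delta m,\qquad bI=\frac{6}{D\delta}\,\Delta\frac1\lambda+2\epsilon\,NI\,\Delta m .\tag{23}$$

We split $r=1+(r-1)$. The terms without $r-1$ are ordinary one-loop integrals:

$$\int_ph=T-\frac{2I}\delta,\qquad \int_p\frac\eta z=T-\int_p\frac1w=\frac{8\cdot4^{-\epsilon}I}{\delta},$$

$$\int_p(\eta^2,\eta^3,\eta^4)=16\cdot4^{-\epsilon}I\,\Big(1,\ \frac\epsilon2,\ \frac{\epsilon(1+\epsilon)}6\Big).\tag{24}$$

The power divergence $T$ cancels. Its coefficient is $\delta^2(d-D-1)/(2d)=0$ in $aI$, and $\epsilon\delta-\epsilon\delta=0$ in $bI$. We obtain

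$$\boxed{\begin{aligned}
g^2&=\frac{1}{NI(m_f)}\Big[1-\frac aN+O\Big(\frac1{N^2}\Big)\Big],\\
\lambda&=\frac{6}{(d-1)(d-2)\,NI(m_f)}\Big[1-\frac bN+O\Big(\frac1{N^2}\Big)\Big],
\end{aligned}}\tag{25}$$

where

$$a=2\kappa-1+4^{-\epsilon}(d^2-7d+14)+\frac{\delta}{2I}\int_p(r-1)\Big\{h-\frac1w-\frac{D\eta(2-\eta)}{2d\,z}\Big\},\tag{26}$$

$$\begin{aligned}
b={}&8\kappa+\frac{2\epsilon}{\delta}\big(1-4^{1-\epsilon}\big)\\
&+\frac{4^{1-\epsilon}}{d(d+2)}\Big\{3\delta(3d-2)+\epsilon\Big(\frac{V_-}{\delta}+2V_1+\epsilon V_2+\frac{\epsilon(1+\epsilon)}3V_3\Big)\Big\}\\
&-\frac1I\int_p(r-1)\Big\{\epsilon\Big(h-\frac1w\Big)+\frac{\eta U}{d(d+2)z}\Big\}.
\end{aligned}\tag{27}$$

The remaining integrals are one-dimensional, since

$$\frac1I\int_p=\frac1{\Gamma(\epsilon)\Gamma(2-\epsilon)}\int_0^\infty dz\,z^{1-\epsilon}.$$

They converge absolutely for all $2<d<4$. At large $z$ we have $r=O(z^\epsilon)$ and $h-1/w=4D/(d\,z^2)+O(z^{-3})$. Each curly bracket under an integral is then $O(z^{-3})$, so the logarithmic divergences of the determinant cancel against that of the pole mass. At small $z$ we have $r-1=O(z)$, and the brackets are at most $O(z^{-2})$. Thus $\Lambda_\phi$ has dropped out.

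### 2.3 Dependence on ε

Since $0\le r-1\le(1+z/4)^\epsilon-1$, the integral terms in (26) and (27) are $O(\epsilon^2)$. The other terms give

$$a=1-(1+4\ln2)\,\epsilon+O(\epsilon^2),\qquad b=10-\Big(\frac{38}3+20\ln2\Big)\epsilon+O(\epsilon^2).\tag{28}$$

The constant terms reproduce (1).

The linear terms can be checked independently in the Yukawa model. Let $\hat g^2=g_{\rm r}^2/16\pi^2$ and $\hat\lambda=\lambda_{\rm r}/16\pi^2$ be the $\overline{\rm MS}$ couplings at the scale $m_f$. The terms of the two-loop beta functions [7] that matter at this order in $1/N$ are

$$\begin{aligned}
\beta_{\hat g^2}&=-2\epsilon\hat g^2+2(N+1)\hat g^4-6N\hat g^6,\\
\beta_{\hat\lambda}&=-2\epsilon\hat\lambda+20\hat\lambda^2+4N\hat g^2\hat\lambda-2N\hat g^4+N\hat g^2(8\hat g^4+2\hat g^2\hat\lambda-40\hat\lambda^2).
\end{aligned}$$

To the required accuracy they vanish at $\epsilon/\hat g^2=N+1-3\epsilon$ and $\epsilon/\hat\lambda=N+10-15\epsilon$. The one-loop relations to the couplings (3) are

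$$\frac{16\pi^2}{g^2}=\frac1{\hat g^2}+1+(1-4\ln2),\qquad \frac{16\pi^2}{\lambda}=\frac{(1-N\hat g^2)^2}{\hat\lambda}+\frac N3+\Big(\frac{11}3-20\ln2\Big).$$

The term $1-4\ln2$ comes from the pole mass, and the terms containing $N$ come from the fermion loop. The others come from the boson loop $\frac12\int_p\ln\{z(w+8\nu^2)+16\nu^2p_0^2\}$ and its tadpole. Inserting the fixed point gives (28).

There is also a check at the other end of the range. As $d\to2$, Eq. (26) gives $a\to0$. The value $v^2=N/4\pi$ is thus uncorrected, as bosonization of the decoupled $U(1)$ current requires [15].

For $\epsilon=1/2$, put $z=4\tan^2\theta$. Then $r=\tan\theta/\theta$ and $h=(\pi/2-\theta)/(4\tan\theta)$, and we find

$$a=\frac{8}{3\pi^2}+\frac{4X}{\pi},\qquad b=\frac{32}{3\pi^2}+\frac{113}{60}-\frac{4X}{\pi}-\frac{4Y}{15\pi},\tag{29}$$

$$X=\int_0^{\pi/2}d\theta\,(r-1)\Big\{\Big(\frac\pi2-\theta\Big)\frac{\tan\theta}{\cos^2\theta}-\tan^2\theta-\frac{2-\cos^2\theta}{3}\Big\},$$

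$$Y=\int_0^{\pi/2}d\theta\,(r-1)\big(6\cot^2\theta-22\cos^2\theta-2\cos^4\theta+26\cos^6\theta\big).$$

Both integrals are small. At successive multiples of $\pi/16$, the integrand of $X$ takes the values

$$10^{-3}\times(0,\ -1.32,\ 0.99,\ 8.89,\ 19.34,\ 27.55,\ 28.83,\ 19.93,\ 0),$$

and Simpson's rule gives $X\simeq0.021$. The power series of $\cot\theta$ gives

$$Y=\frac{77\pi}{16}-\frac{12}\pi-\frac{24}{\pi}\sum_{k\ge1}\frac{\zeta(2k)}{4^k(2k-1)}-\frac{119}{16}{\rm Si}(\pi)+3\,{\rm Si}(2\pi)+\frac{13}{16}{\rm Si}(3\pi)\simeq-0.203 .$$

Hence, in three dimensions,

$$g^2=\frac{8\pi m_f}{N}\Big[1-\frac{0.30}{N}+\cdots\Big],\qquad \lambda=\frac{24\pi m_f}{N}\Big[1-\frac{2.95}{N}+\cdots\Big].\tag{30}$$

Both coefficients are less than a third of those in (1).

## 3 Compositeness Condition for larger chiral symmetries

The calculation of $g$ extends to $K$ real bosons coupled to mutually anticommuting mass matrices. The case $K=3$ is the chiral Heisenberg model, and $K=4$ is the $SU(2)\times SU(2)$ model. The number $n=4N$ now counts all fermion components.

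We twist in the plane of two of the bosons and take $\nu$ real. The other $K-2$ bosons are neutral under the twist, so they give no surface term. Each couples in (4) to a matrix $\alpha_\perp\tau_3$, where $\alpha_\perp$ anticommutes with $\boldsymbol\alpha$. Its kernel is therefore (9) with $\nu\to-\nu$ on the primed line. This means $\xi-\xi'=\boldsymbol\alpha\cdot{\bf p}-2\nu$ and ${\bf e}'\to-{\bf e}'$, and the Gaussian average gives

$$\frac2n\Gamma_\perp=\big[\!\big[z+4\nu^2\{1-Dz\,su-(6-d)P^2su+2zP^2s^2u^2\}\big]\!\big]+O(\nu^4).\tag{31}$$

These bosons acquire the mass $2|\nu|$, which adds a term of order $|\nu|^d$ to $\Omega$. This leaves $v^2$ unaffected. It dominates the $\nu^4$ term, however, so we do not define $\lambda$ for these models.

At $\nu=0$ each extra boson shifts the fermion mass just as $\pi$ does. Its contributions are thus

$$\Delta v^2=-\int_p\Big\{\frac1{2z}+\frac Dd(3B_1+zB_2)\Big\},\qquad \Delta m=-\frac1{4NI}\int_p\Big\{r\Big(h-\frac1w\Big)+\frac{d-3}w\Big\}.$$

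We insert these in (23) and use (8) and (24). The power and logarithmic divergences again cancel, and $a$ in (25) is replaced by $a+(K-2)a_\perp$, where

$$\begin{aligned}
a_\perp={}&-\frac12+4^{-\epsilon}\epsilon\Big\{\frac{2D(5-d)}{d}-\frac4\delta\Big\}\\
&+\frac1{4I}\int_p(r-1)\Big\{\delta\Big(h-\frac1w\Big)-\frac{D\eta\,(\delta+(5-d)\eta)}{d\,z}\Big\}.
\end{aligned}\tag{32}$$

For small $\epsilon$ we have $a_\perp=-(1+\epsilon)/2+O(\epsilon^2)$. The coefficient for $SU(2)\times SU(2)$ is then $-(2+4\ln2)\epsilon+O(\epsilon^2)$. Its vanishing, found in Ref. [4], holds only at $\epsilon=0$.

In three dimensions,

$$a_\perp=\frac1\pi\Big\{2X-\frac53{\rm Si}(\pi)\Big\}\simeq-0.97 .$$

The ratio of the stiffness $\rho_s=2v^2$ to the fermion gap is

$$\frac{\rho_s}{m_f}=\frac{N+a+(K-2)a_\perp}{4\pi}+O\Big(\frac1N\Big).\tag{33}$$

The constant added to $N$ is $0.30$, $-0.67$ and $-1.64$ for $K=2$, $3$ and $4$. The first two cases describe the superconducting and antiferromagnetic transitions of Dirac electrons [7].

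## 4 Summary

We have calculated the physical Yukawa and quartic couplings implied by $Z_\phi=Z_\lambda=0$, at next-to-leading order in $1/N$ and to all orders in $\epsilon$. The coefficients (26) and (27) are finite throughout $2<d<4$ and involve no subtraction scheme. They tend to Akama's values 1 and 10 as $\epsilon\to0$, and their slopes there agree with the two-loop fixed point. At $\epsilon=1/2$ they are 0.30 and 2.95. Equation (32) extends the result for $g$ to larger chiral groups.

For $N=3$ the correction to $\lambda$ is still as large as the leading term at $\epsilon=1/2$, so a reliable number in that case needs the order $1/N^2$. The identification of $1/\epsilon$ with $\ln\Lambda^2$ for a four-dimensional momentum cutoff holds only for the leading logarithm. In three dimensions no such identification is needed, and (30) and (33) are predictions of the continuum theory.
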